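\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ts}{\textup{(T$_{\mathrm{sof}}$)}}

\begin{document}

\title[A non-Kazhdan group with expanding sofic approximations]
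{A non-Kazhdan group whose sofic approximations decompose into expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kun, every sofic approximation of a group with property (T) becomes a disjoint union of expanders once a negligible proportion of its edges is changed. We show that the converse is false. There is a finitely generated residually finite group which maps onto a non-trivial free product and satisfies the same conclusion, with a uniform expansion constant. We also characterise the finitely generated sofic groups which satisfy this conclusion: they are exactly those whose ergodic sofic actions are all strongly ergodic. To obtain the example, we prove that the underlying spectral gap property is insensitive to normal Kazhdan subgroups, and we give a residually finite Rips construction with Kazhdan kernel.
\end{abstract}

\maketitle

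\section{Introduction and statement of main results}

Let $\Gamma$ be a group with a finite generating set $S$. This paper asks whether the approximate actions of $\Gamma$ on finite sets detect Kazhdan's property (T).

An {\it asymptotic action} of $\Gamma$ is a sequence $\sigma=(\sigma_n)$ of maps $\sigma_n:\Gamma\to\Sym(V_n)$, with $V_n$ finite and non-empty, such that for all $g,h\in\Gamma$ the proportion of $v\in V_n$ with $\sigma_n(gh)v=\sigma_n(g)\sigma_n(h)v$ tends to $1$. It is a {\it sofic approximation} if, in addition, the proportion of fixed points of $\sigma_n(g)$ tends to $0$ for every $g\neq e$. Groups which have a sofic approximation are called {\it sofic}. They include all residually finite groups.

Let $G_n$ be the graph on $V_n$ with one edge between $v$ and $\sigma_n(s)v$ for each $(v,s)\in V_n\times S$. A finite graph is a {\it $\kappa$-expander} if every set $U$ containing at most half of its vertices is joined to its complement by at least $\kappa|U|$ edges. We say that $\sigma$ {\it decomposes into expanders} if, for some $\kappa>0$, one can add or delete $o(|V_n|)$ edges of $G_n$ so that all connected components become $\kappa$-expanders.

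Confirming a conjecture of Bowen, Kun proved that every sofic approximation of a property (T) group decomposes into expanders \cite{Ku16}. This is a finite counterpart of the fact that ergodic probability measure preserving (p.m.p.) actions of such groups are strongly ergodic \cite{Sc81}. For p.m.p. actions the converse also holds, by a theorem of Connes and Weiss \cite{CW80}. This leads to the following question:

\begin{center}
{\it If every sofic approximation of a sofic group $\Gamma$ decomposes into expanders,\\ must $\Gamma$ have property (T)?}
\end{center}

Actual actions on finite sets are too few to detect property (T), since $\mathrm{SL}_2(\mathbb Z[1/p])$ has property $(\tau)$ but not property (T). Sofic approximations are much more flexible. To our knowledge, no sofic group without property (T) was known to satisfy the conclusion of Kun's theorem. A related robust form of spectral gap, for approximate unitary representations, is studied by Dogon and Vigdorovich in \cite{DV25}.

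Our first result answers the question in the negative.

\begin{main}\label{A}
There exists a finitely generated residually finite group $\Gamma$ with the following properties.
\begin{enumerate}
\item $\Gamma$ maps onto a free product of two infinite groups. In particular, $\Gamma$ does not have property (T).
\item For every finite generating set of $\Gamma$ there is $\kappa>0$ such that, for every asymptotic action of $\Gamma$, one can delete $o(|V_n|)$ edges of $G_n$ so that all connected components become $\kappa$-expanders.
\end{enumerate}
\end{main}

We next describe what the conclusion of Kun's theorem does characterise. Given an asymptotic action $\sigma$ and a free ultrafilter $\omega$ on $\N$, we denote by
$$A_\omega(\sigma)=\prod\nolimits_\omega\ell^\infty(V_n)$$
the tracial ultraproduct with respect to the uniform probability measures. Then $\sigma$ induces a trace preserving action of $\Gamma$ on $A_\omega(\sigma)$. We write $E_\Gamma$ for the orthogonal projection onto the $\Gamma$-invariant vectors.

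\begin{definition}\label{def}
A finitely generated group $\Gamma$ has {\it property \Ts} if there is $c>0$ such that
$$\sum_{s\in S}\|s\cdot f-f\|_2^2\geq c\,\|f-E_\Gamma(f)\|_2^2$$
for every asymptotic action $\sigma$, every $\omega$ and every $f\in A_\omega(\sigma)$.

A p.m.p. action $\Gamma\curvearrowright(X,\mu)$ on a standard probability space is {\it sofic} if there is a trace preserving equivariant embedding $L^\infty(X)\subset A_\omega(\sigma)$, for some sofic approximation $\sigma$ and some $\omega$ (compare \cite{Pa11}).
\end{definition}

Property \Ts\ does not depend on $S$. It follows from property (T) and passes to quotients.

\begin{main}\label{B}
Let $\Gamma$ be a sofic group with a finite generating set $S$. Then the following conditions are equivalent.
\begin{enumerate}
\item Every sofic approximation of $\Gamma$ decomposes into expanders.
\item There is $\kappa>0$ such that, for every asymptotic action of $\Gamma$, one can delete $o(|V_n|)$ edges of $G_n$ so that all connected components become $\kappa$-expanders.
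\item Every ergodic sofic action of $\Gamma$ is strongly ergodic.
\item $\Gamma$ has property \Ts.
\end{enumerate}
\end{main}

It follows that the Connes--Weiss theorem fails within the class of sofic actions.

\begin{mcor}\label{C}
Let $\Gamma$ be as in Theorem \ref{A}. Then every ergodic sofic action of $\Gamma$ has spectral gap. On the other hand, $\Gamma$ has free ergodic p.m.p. actions which are not strongly ergodic, and none of these is sofic.
\end{mcor}

Theorem \ref{A} is deduced from Theorem \ref{B} and two further results. The first concerns the action of $\Gamma$ on the sets which are almost invariant under a normal Kazhdan subgroup.

\begin{main}\label{D}
Let $\Gamma$ be a finitely generated group and $K<\Gamma$ a normal subgroup with property (T). Then $\Gamma$ has property \Ts\ if and only if $\Gamma/K$ does.
\end{main}

The proof shows that $\Gamma$ approximately permutes the expander components of $K$, and turns this into an asymptotic action of $\Gamma/K$. The interplay between Kun's decomposition and permutations which almost commute with a Kazhdan group goes back to Kun and Thom \cite{KT19}. Matchings of expander components also occur in the constructions of non-sofic groups initiated by OpenAI in 2026, and we claim no novelty for the matching step.

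The second result provides residually finite groups to which Theorem \ref{D} applies.

\begin{main}\label{E}
For every finitely presented group $Q$ there is a short exact sequence
$$1\to K\to\Gamma\to Q\to1$$
in which $\Gamma$ is finitely generated and residually finite, and $K$ has property (T).
\end{main}

This is a variant of the construction of Rips \cite{Ri82}. Wise arranged for the middle group to be residually finite \cite{Wi03}. Ollivier and Wise arranged for the kernel to have property (T) \cite{OW07}, see also \cite{BO08}. In those results the middle group is hyperbolic. We give up hyperbolicity in order to have both properties at once.

To prove Theorem \ref{A}, we apply Theorems \ref{D} and \ref{E} to a free product $Q$ which has no non-trivial sofic quotient.

\begin{remark}
The construction of $Q$ uses the existence of a finitely presented non-sofic group, for which we rely on the recent preprint \cite{OA26}. Any such group would do, and Theorems \ref{B}, \ref{D} and \ref{E} do not depend on this input. Some failure of soficity is unavoidable. Indeed, by Theorem \ref{B} and \cite{CW80}, every group which answers the above question negatively has a non-sofic p.m.p. action.
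\end{remark}

\begin{remark}
We do not claim that the group in Theorem \ref{A} is finitely presented or linear. Our methods do not decide whether $\mathrm{SL}_2(\mathbb Z[1/p])$ has property \Ts.
\end{remark}

\subsection*{Organization of the paper}
Section 2 fixes notation and records the facts that we use. In Section 3 we derive an expander decomposition from spectral gap in the ultraproduct. Theorems \ref{B}, \ref{D} and \ref{E} are proved in Sections 4, 5 and 6, respectively. Section 7 combines them to obtain Theorem \ref{A} and Corollary \ref{C}.

\section{Preliminaries}

\subsection{Spectral gap}
For a unitary representation $\pi$ of $\Gamma$, put
$$\Delta=\frac1{4|S|}\sum_{s\in S}\big(2-\pi(s)-\pi(s)^*\big),\qquad
\cE(f)=\langle\Delta f,f\rangle=\frac1{4|S|}\sum_{s\in S}\|\pi(s)f-f\|^2.$$
Then $0\leq\Delta\leq1$. Given $\eps\in(0,1]$, we say that $\pi$ has {\it gap $\eps$} if $\cE(f)\geq\eps\|f-E_\Gamma(f)\|^2$ for all $f$. We apply this terminology to a trace preserving action through its representation on the $L^2$-space. A group with property (T) is finitely generated, and all its unitary representations have a common gap \cite{BHV08}.

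The vector $E_\Gamma(f)$ lies in the closed convex hull of the orbit of $f$. Hence it does not change when we pass to a subrepresentation containing $f$. In particular, a gap is inherited by subrepresentations.

A p.m.p. action $\Gamma\curvearrowright(X,\mu)$ is {\it strongly ergodic} if $\mu(U_m)(1-\mu(U_m))\to0$ whenever $\cE(1_{U_m})\to0$. Equivalently, the only $\Gamma$-invariant elements of $L^\infty(X)^\omega$ are the scalars. Thus, in a strongly ergodic action, every uniformly bounded sequence $(F_m)$ with $\cE(F_m)\to0$ satisfies $\|F_m-\int F_m\|_2\to0$.

\subsection{Graphs and partitions}
Let $\sigma$ be an asymptotic action. We denote by $\mu_n$ the uniform probability measure on $V_n$, and compute all $2$-norms with respect to it. A statement holds {\it for most $v$} if it holds on a subset of $V_n$ whose measure tends to $1$.

Replacing $\pi(s)$ by $\sigma_n(s)$ in the above formulas defines $\Delta_n$ and $\cE_n$. Note that $\cE_n(f)$ is one quarter of the average of $|f(v)-f(w)|^2$ over the edges $\{v,w\}$ of $G_n$.

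For $U\subset W\subset V_n$, we set
$$b(U,W)=\frac{\#\{\text{edges between $U$ and $W\setminus U$}\}}{4|S||V_n|},\qquad b(U)=b(U,V_n)=\cE_n(1_U).$$
If $\cP$ is a partition of $V_n$, we write $P(v)$ for the atom containing $v$, and put
$$b(\cP)=\sum_{P\in\cP}b(P),\qquad d(U,\cP)=\sum_{P\in\cP}\min\{\mu_n(P\cap U),\mu_n(P\setminus U)\}.$$
Then $d(U,\cP)$ is the least value of $\mu_n(U\triangle U')$ over all unions $U'$ of atoms of $\cP$.

\subsection{Sofic groups and actions}
Countable residually sofic groups are sofic \cite{ES06}. Moreover, a countable group is sofic if and only if it embeds into a metric ultraproduct of finite symmetric groups with their normalized Hamming metrics \cite{ES05}. We will also need two standard permanence properties of sofic actions.

\begin{lemma}\label{permanence}
A countable product of sofic actions of $\Gamma$ is sofic. Almost every ergodic component of a sofic action is sofic.
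\end{lemma}

{\it Proof.} Let $C=\{0,1\}^\N$. Every p.m.p. action on a standard probability space is isomorphic to the shift action on $(C^\Gamma,\nu)$, for some invariant measure $\nu$. Given a sofic approximation $\sigma$ and maps $c_n:V_n\to C$, define
$$\Phi_n:V_n\to C^\Gamma,\qquad \Phi_n(v)=\big(c_n(\sigma_n(h)^{-1}v)\big)_{h\in\Gamma}.$$

We claim that $\nu$ is sofic if and only if $(\Phi_n)_*\mu_n\to\nu$ weak$^*$ for some such data. If the convergence holds, then the map $F\mapsto(F\circ\Phi_n)_n$, defined on continuous functions, extends to a trace preserving equivariant embedding of $L^\infty(C^\Gamma,\nu)$ into $A_\omega(\sigma)$. Conversely, given an embedding, represent the countably many bits of the coordinate at $e$ by subsets of $V_n$. These subsets define maps $c_n$ for which the convergence holds along $\omega$, and hence along a subsequence.

By a diagonal argument, the set of sofic measures is therefore weak$^*$ closed. Products of sofic approximations show that finite products of sofic actions are sofic. A countable product is given by a measure on $(C^\N)^\Gamma\cong C^\Gamma$. This measure is a weak$^*$ limit of finite products, with the remaining coordinates set equal to a constant. This proves the first assertion.

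Now let $\nu$ be sofic and let $Y$ be an invariant set with $\nu(Y)>0$. Represent $1_Y\in A_\omega(\sigma)$ by sets $W_n\subset V_n$. After passing to a subsequence, we have $\mu_n(\sigma_n(g)W_n\triangle W_n)\to0$ for all $g$, and $(\Phi_n)_*(\mu_n|_{W_n})\to\nu|_Y$. Change each $\sigma_n(g)$ at $o(|V_n|)$ points so that it preserves $W_n$. Restricting to $W_n$ then gives a sofic approximation which shows that $\nu(Y)^{-1}\nu|_Y$ is sofic. By martingale convergence, almost every ergodic component of $\nu$ is a weak$^*$ limit of measures of this form. \hfill$\blacksquare$

\subsection{Three results from group theory}
For a unital ring $R$, let $\EL_3(R)$ be the subgroup of $\GL_3(R)$ generated by the elementary matrices $e_{ij}(r)$, where $i\neq j$ and $r\in R$.

\begin{theorem}[\cite{EJ10}]\label{EJ}
If $R$ is a finitely generated unital associative ring, then $\EL_3(R)$ has property (T).
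\end{theorem}

\begin{theorem}[\cite{Wi04,Ag13,HW08}]\label{special}
Every group with a finite $C'(1/6)$ presentation is residually finite.
\end{theorem}

Indeed, such a group is hyperbolic and cocompactly cubulated \cite{Wi04}. Hence it is virtually special \cite{Ag13}, and therefore linear over $\mathbb Z$ \cite{HW08}. The third result is the main step in the Adian--Rabin theorem.

\begin{lemma}[{\cite[Lemma 3.6]{Mi92}}]\label{Miller}
Let $\Lambda$ be a finitely presented group and $w\in\Lambda\setminus\{e\}$. Then $\Lambda$ embeds into a finitely presented group which is normally generated by $w$.
\end{lemma}

\section{From spectral gap to expanders}

The following proposition is a version of Kun's criterion for expander decompositions in terms of the Markov operator \cite{Ku16}. The two main ideas, smoothing by the Markov operator and removing smallest sets first, are his. We give a complete proof because we need the statement in this form, and for asymptotic actions which need not be free.

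\begin{proposition}\label{decomposition}
Let $\sigma$ be an asymptotic action of $\Gamma$ and $\eps\in(0,1]$. Assume that $\Gamma\curvearrowright A_\omega(\sigma)$ has gap $\eps$ for every free ultrafilter $\omega$. Then the following hold.
\begin{enumerate}
\item There are partitions $\cP_n$ of $V_n$ and numbers $\delta_n\to0$ such that $b(\cP_n)\leq\delta_n$ and
$$d(U,\cP_n)\leq32\eps^{-1}b(U)+\delta_n,\quad\text{for all }U\subset V_n.$$
\item One can delete $o(|V_n|)$ edges of $G_n$ so that all connected components become $(\eps/32)$-expanders.
\end{enumerate}
\end{proposition}

{\it Proof.} Put $M=1-\Delta$ on $L^2(A_\omega(\sigma))$. The spectrum of $\Delta$ is contained in $\{0\}\cup[\eps,1]$. Hence, for every $k\geq1$ and $f\in A_\omega(\sigma)$ with $\|f\|_\infty\leq1$, we have
$$\cE(M^kf)\leq(1-\eps)^{2k},\qquad \|M^kf-f\|_2^2\leq\|f-E_\Gamma(f)\|_2^2\leq\eps^{-1}\cE(f).$$
This holds for every $\omega$. So, for fixed $k$, the outer inequalities hold for $M_n=1-\Delta_n$ up to an error which tends to $0$ uniformly over $\|f\|_\infty\leq1$. Choose $k_n\to\infty$ slowly enough and put $T_n=M_n^{k_n}$. We obtain $\theta_n>0$ with $\theta_n\to0$ such that
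\begin{equation}\label{smooth}
\cE_n(T_nf)\leq\theta_n,\qquad\|T_nf-f\|_2^2\leq\eps^{-1}\cE_n(f)+\theta_n,\qquad\text{whenever }\|f\|_\infty\leq1.
\end{equation}
The operator $T_n$ is unital and preserves positivity. We drop the index $n$ for the rest of the proof.

\medskip
{\bf Claim 1.} For every partition $\cQ$ of $V$ there are pairwise disjoint sets $Q'$, indexed by $Q\in\cQ$, such that
$$\sum_{Q\in\cQ}b(Q')\leq3\sqrt\theta\qquad\text{and}\qquad\sum_{Q\in\cQ}\mu(Q\triangle Q')\leq16\big(\eps^{-1}b(\cQ)+\theta\big).$$

{\it Proof of Claim 1.} The functions $f_Q=T1_Q$ are non-negative and sum to $1$. Apply \eqref{smooth} to $\sum_Q\pm1_Q$ and average over all choices of signs. This gives
\begin{equation}\label{signs}
\sum_Q\cE(f_Q)\leq\theta,\qquad\sum_Q\|f_Q-1_Q\|_2^2\leq\eps^{-1}b(\cQ)+\theta.
\end{equation}
For $t\in[1/2,3/4]$, the sets $Q^t=\{f_Q>t\}$ are pairwise disjoint. We have $|f_Q-1_Q|\geq1/4$ on $Q\triangle Q^t$. By \eqref{signs}, the second inequality of the claim therefore holds with $Q'=Q^t$, for every such $t$.

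Given an edge $\{v,w\}$, at most two atoms $Q$ satisfy $\max\{f_Q(v),f_Q(w)\}>1/2$. Thus
$$\int_{1/2}^{3/4}\sum_Q|1_{Q^t}(v)-1_{Q^t}(w)|\,dt\leq\sqrt2\,\Big(\sum_Q|f_Q(v)-f_Q(w)|^2\Big)^{1/2}.$$
Averaging over the edges, and using the Cauchy--Schwarz inequality and \eqref{signs}, we get
$$\int_{1/2}^{3/4}\sum_Qb(Q^t)\,dt\leq\sqrt{\theta/2}.$$
Hence $\sum_Qb(Q^t)\leq4\sqrt{\theta/2}\leq3\sqrt\theta$ for some $t$. \hfill$\square$

\medskip
Put $\eta=\theta^{1/4}$ and $W_1=V$. As long as $W_i\neq\emptyset$, choose a non-empty set $Q_i\subset W_i$ of least cardinality such that
$$b(Q_i,W_i)\leq\eta\,\mu(Q_i),$$
and let $W_{i+1}=W_i\setminus Q_i$. Such a set exists, because $W_i$ itself satisfies the inequality. The partition $\cQ=\{Q_i\}$ satisfies $b(\cQ)=2\sum_ib(Q_i,W_i)\leq2\eta$. Let $Q_i'$ be the sets given by Claim 1. Then
$$\sum_i\mu(Q_i\triangle Q_i')\leq\beta:=32\eps^{-1}\eta+16\theta.$$

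Let $\cP$ consist of the non-empty sets $Q_i'$ and the singletons of all remaining vertices. The remaining vertices have total measure at most $\beta$, and each vertex meets at most $2|S|$ edges. Therefore
\begin{equation}\label{crossing}
b(\cP)\leq3\sqrt\theta+\beta.
\end{equation}

{\bf Claim 2.} For every $B\subset V$ we have $d(B,\cP)\leq\eta^{-1}\big(b(B)+3\sqrt\theta\big)+\beta$.

{\it Proof of Claim 2.} We first show that every $U\subset Q_i'$ with $|U|\leq|Q_i'|/2$ satisfies
\begin{equation}\label{minimal}
\mu(U)\leq\eta^{-1}b(U)+\mu(Q_i'\setminus Q_i).
\end{equation}
If $|Q_i'|\geq2|Q_i|$, then $|U|\leq|Q_i'\setminus Q_i|$ and \eqref{minimal} holds. Otherwise $|U\cap W_i|<|Q_i|$, so the minimality of $Q_i$ gives
$$\eta\,\mu(U\cap W_i)\leq b(U\cap W_i,W_i)\leq b(U).$$
Since $U\setminus W_i\subset Q_i'\setminus Q_i$, we again obtain \eqref{minimal}.

Let $U_i$ be the smaller of $Q_i'\cap B$ and $Q_i'\setminus B$. An edge leaving $U_i$ either leaves $Q_i'$, or lies inside $Q_i'$ and joins $B$ to its complement. Hence $\sum_ib(U_i)\leq b(B)+3\sqrt\theta$. As $d(B,\cP)=\sum_i\mu(U_i)$, the claim follows by summing \eqref{minimal}. \hfill$\square$

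\medskip
Given $U\subset V$, apply Claim 1 to the partition $\{U,V\setminus U\}$. We get a set $B$ with $b(B)\leq3\sqrt\theta$ and $\mu(U\triangle B)\leq32\eps^{-1}b(U)+16\theta$. By Claim 2,
$$d(U,\cP)\leq32\eps^{-1}b(U)+16\theta+6\theta^{1/4}+\beta.$$
Together with \eqref{crossing}, this proves (1).

To prove (2), put $c=\eps/64$. For each $P\in\cP$, choose a possibly empty set $D_P\subset P$ of largest cardinality such that
$$|D_P|\leq|P|/2\qquad\text{and}\qquad b(D_P,P)\leq c\,\mu(D_P).$$
Let $D=\bigcup_PD_P$. Then $d(D,\cP)=\mu(D)$ and $b(D)\leq c\mu(D)+\delta$. By (1),
$$\mu(D)\leq\tfrac12\mu(D)+(32\eps^{-1}+1)\delta,$$
and so $\mu(D)\to0$. Call $P$ {\it good} if $|D_P|\leq|P|/8$, and in this case put $P^\circ=P\setminus D_P$. The vertices which lie in no set $P^\circ$ have total measure at most $9\mu(D)$. Consequently, all but $o(|V|)$ edges have both endpoints in the same set $P^\circ$. Delete the other edges. It remains to check that the graph induced on each $P^\circ$ is an $(\eps/32)$-expander.

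Let $U\subset P^\circ$ be non-empty with $|U|\leq|P^\circ|/2$. If $|U|+|D_P|\leq|P|/2$, then the maximality of $D_P$ gives
$$c\,\mu(U\cup D_P)<b(U\cup D_P,P)\leq b(U,P^\circ)+c\,\mu(D_P).$$
Otherwise $|U|>3|P|/8\geq3|D_P|$, and the maximality of $D_P$ gives
$$c\,\mu(U)<b(U,P)\leq b(U,P^\circ)+b(D_P,P)\leq b(U,P^\circ)+\tfrac c3\mu(U).$$
In both cases $b(U,P^\circ)\geq\frac c2\mu(U)$. So at least $2c|S||U|\geq(\eps/32)|U|$ edges join $U$ to $P^\circ\setminus U$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{B}}

The implication (4) $\Rightarrow$ (2) follows from Proposition \ref{decomposition}, and (2) $\Rightarrow$ (1) is immediate.

\medskip
(1) $\Rightarrow$ (3) Let $\Gamma\curvearrowright(X,\mu)$ be ergodic, with $L^\infty(X)\subset A_\omega(\sigma)$ for a sofic approximation $\sigma$. Modify $o(|V_n|)$ edges of $G_n$ so that all components are $\kappa$-expanders, and let $\cP_n$ be the partition into these components. Then $b(\cP_n)\to0$. Applying the expansion inequality in each component, we get
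$$d(U,\cP_n)\leq4|S|\kappa^{-1}b(U)+o(1),$$
uniformly in $U\subset V_n$. Thus, for every projection $p\in A_\omega(\sigma)$, there is a $\Gamma$-invariant projection $q$ with $\|p-q\|_2^2\leq4|S|\kappa^{-1}\cE(p)$.

If $p=1_U\in L^\infty(X)$, then $E_\Gamma(p)=\mu(U)$ by ergodicity. Therefore
$$\mu(U)(1-\mu(U))=\|p-E_\Gamma(p)\|_2^2\leq4|S|\kappa^{-1}\cE(1_U),$$
and the action is strongly ergodic.

\medskip
(3) $\Rightarrow$ (4) Assume that $\Gamma$ does not have property \Ts. We follow the idea of Connes and Weiss, but replace their Gaussian actions by sums of independent copies, in order to stay within the class of sofic actions.

If $\sigma$ is an asymptotic action and $\sigma'$ is a sofic approximation, then $\sigma\times\sigma'$ is a sofic approximation and $A_\omega(\sigma)\subset A_\omega(\sigma\times\sigma')$. Hence, for every $m\geq1$, we can find a sofic action $\Gamma\curvearrowright X_m$ and a real function $f_m\in L^\infty(X_m)$ such that
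$$E_\Gamma(f_m)=0,\qquad\|f_m\|_2=1,\qquad\cE(f_m)\leq2^{-m}.$$
Here $L^\infty(X_m)$ is the von Neumann algebra generated by the orbit of $f_m$ in the relevant ultraproduct.

Choose an integer $N_m\geq\int f_m^4$. By Lemma \ref{permanence}, the diagonal action on $(X,\mu)=\prod_mX_m^{N_m}$ is sofic. Define
$$F_m(x)=N_m^{-1/2}\sum_{i=1}^{N_m}f_m(x_{m,i}).$$
Each summand is annihilated by $E_\Gamma$, so $E_\Gamma(F_m)=0$. The summands are independent and have mean zero, so
$$\int F_m^2\,d\mu=1,\qquad\int F_m^4\,d\mu\leq4,\qquad\cE(F_m)=\cE(f_m)\leq2^{-m}.$$

Let $\mu=\int_Y\mu_y\,d\nu(y)$ be the ergodic decomposition. Write $\cE_y$ for the form $\cE$ computed with respect to $\mu_y$. For almost every $y$, the action on $(X,\mu_y)$ is sofic by Lemma \ref{permanence}, and
\begin{equation}\label{components}
\int F_m\,d\mu_y=0\ \text{ for all }m,\qquad\sum_m\cE_y(F_m)<\infty.
\end{equation}

The function $y\mapsto\int F_m^2\,d\mu_y$ has mean $1$ and second moment at most $4$. By the Paley--Zygmund inequality, it is at least $1/2$ on a set of measure at least $1/16$. By Markov's inequality, $\int F_m^4\,d\mu_y>128$ on a set of measure at most $1/32$. So
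$$Y_m=\Big\{y\in Y\;\Big|\;\int F_m^2\,d\mu_y\geq\tfrac12\ \text{ and }\ \int F_m^4\,d\mu_y\leq128\Big\}$$
has measure at least $1/32$. The set of $y$ which belong to infinitely many $Y_m$ thus has positive measure. Fix such a $y$ for which \eqref{components} holds and $(X,\mu_y)$ is ergodic and sofic.

Let $\widetilde F_m$ be the truncation of $F_m$ to $[-32,32]$. Then $\cE_y(\widetilde F_m)\leq\cE_y(F_m)\to0$. If $y\in Y_m$, then $\|F_m-\widetilde F_m\|_2^2\leq128/32^2=1/8$ in $L^2(\mu_y)$, and hence
$$\Big\|\widetilde F_m-\int\widetilde F_m\,d\mu_y\Big\|_2\geq\frac1{\sqrt2}-\frac1{\sqrt8}>0.$$
Therefore $\Gamma\curvearrowright(X,\mu_y)$ is not strongly ergodic, and (3) fails. \hfill$\blacksquare$

\section{Normal Kazhdan subgroups}

In this section we prove Theorem \ref{D}. We first show that two partitions which generate almost the same algebra have almost the same atoms.

\begin{lemma}\label{atoms}
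Let $\cP$ and $\cQ$ be partitions of a finite set $V$ with uniform probability measure $\mu$. Assume that $d(B,\cP)\leq\delta$ for every union $B$ of atoms of $\cQ$. Then
$$\int_V\frac{|P(v)\setminus Q(v)|}{|P(v)|}\,d\mu(v)\leq4\delta.$$
\end{lemma}

{\it Proof.} Put $q_{P,Q}=|P\cap Q|/|P|$. Form $B$ by including each atom of $\cQ$ independently with probability $1/2$, and let $r_P=|P\cap B|/|P|$. Then $r_P$ has mean $1/2$ and variance $\frac14\sum_Qq_{P,Q}^2$. Since $d(B,\cP)\geq\sum_P\mu(P)r_P(1-r_P)$, taking expectations gives
$$4\delta\geq\sum_P\mu(P)\Big(1-\sum_Qq_{P,Q}^2\Big).$$
The right hand side equals the integral in the statement. \hfill$\blacksquare$

\begin{proposition}\label{quotient}
Let $K$ be a normal subgroup with property (T) of a finitely generated group $\Gamma$, and let $\sigma$ be an asymptotic action of $\Gamma$. Then there is an asymptotic action $\bar\sigma$ of $\Gamma/K$, on the same sets, with the following property. For every $\omega$, the algebra $A_\omega(\sigma)^K$ of $K$-invariant elements is $\Gamma$-equivariantly a subalgebra of $A_\omega(\bar\sigma)$.
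\end{proposition}

{\it Proof.} Fix a finite generating set of $K$. Since $K$ has property (T), Proposition \ref{decomposition}(1) applies to the restriction of $\sigma$ to $K$. Let $\cP_n$ be the resulting partitions. They have the following two properties.
\begin{enumerate}
\item[(a)] For every $k\in K$, we have $P(\sigma_n(k)v)=P(v)$ for most $v$.
\item[(b)] If $\mu_n(\sigma_n(k)U_n\triangle U_n)\to0$ for all $k\in K$, then $d(U_n,\cP_n)\to0$. The same implication holds along any free ultrafilter.
\end{enumerate}
In particular,
\begin{equation}\label{internal}
A_\omega(\sigma)^K=\prod\nolimits_\omega\ell^\infty(\cP_n),
\end{equation}
where $\ell^\infty(\cP_n)$ denotes the algebra of functions which are constant on the atoms of $\cP_n$.

Let $g\in\Gamma$ and $P,P'\in\cP_n$. We write $P'=\pi_g(P)$ if
$$|\sigma_n(g)P\cap P'|>\tfrac12\max\{|P|,|P'|\}.$$
Each of $P$ and $P'$ determines the other, so $\pi_g$ is a partially defined injective map on $\cP_n$.

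\medskip
{\bf Claim 1.} For every $g\in\Gamma$, the atom $\pi_g(P(v))$ is defined and equal to $P(\sigma_n(g)v)$ for most $v$.

{\it Proof of Claim 1.} Let $B_n$ be any union of atoms of $\cP_n$. By (a), the sequence $(B_n)$ is asymptotically $K$-invariant. As $K$ is normal, so are $(\sigma_n(g)B_n)$ and $(\sigma_n(g)^{-1}B_n)$. By (b),
$$d(\sigma_n(g)^{\pm1}B_n,\cP_n)\to0.$$
Since the sequence $(B_n)$ is arbitrary, the convergence is uniform in $B_n$.

Hence Lemma \ref{atoms} applies to $\cP_n$ and $\cQ_n=\sigma_n(g)\cP_n$, in both orders, with $\delta\to0$. It follows that $|P(w)\cap Q(w)|>\frac12\max\{|P(w)|,|Q(w)|\}$ for most $w$. For $w=\sigma_n(g)v$ we have $Q(w)=\sigma_n(g)P(v)$, and the claim follows. \hfill$\square$

\medskip
Number the points of each atom $P$ from $1$ to $|P|$, and write $v=(P(v),j(v))$. We define a partial injection of $V_n$ by
\begin{equation}\label{bar}
\bar\sigma_n(g)(P,j)=(\pi_g(P),j),\qquad\text{if $\pi_g(P)$ is defined and }j\leq\min\{|P|,|\pi_g(P)|\}.
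\end{equation}
Its domain has at least $\sum_P|\sigma_n(g)P\cap\pi_g(P)|$ elements. By Claim 1, it therefore contains most $v$. Extend $\bar\sigma_n(g)$ arbitrarily to a permutation of $V_n$.

\medskip
{\bf Claim 2.} The sequence $\bar\sigma$ is an asymptotic action of $\Gamma$. For every $k\in K$, we have $\bar\sigma_n(k)v=v$ for most $v$.

{\it Proof of Claim 2.} Let $g,h\in\Gamma$. Since $\sigma_n(h)$ preserves $\mu_n$, Claim 1 shows that for most $v$,
$$\pi_{gh}(P(v))=P(\sigma_n(gh)v)=P(\sigma_n(g)\sigma_n(h)v)=\pi_g(P(\sigma_n(h)v))=\pi_g\pi_h(P(v)).$$
Since $\bar\sigma_n(h)$ also preserves $\mu_n$, formula \eqref{bar} gives that for most $v$,
$$\bar\sigma_n(g)\bar\sigma_n(h)v=\big(\pi_g\pi_h(P(v)),j(v)\big)=\bar\sigma_n(gh)v.$$
If $k\in K$, then $\pi_k(P(v))=P(v)$ for most $v$, by (a) and Claim 1. So $\bar\sigma_n(k)v=v$ for most $v$. \hfill$\square$

\medskip
Composing $\bar\sigma$ with a set-theoretic section $\Gamma/K\to\Gamma$ gives an asymptotic action of $\Gamma/K$, which induces the same action on the ultraproduct. By Claim 1 and \eqref{bar}, we have $P(\bar\sigma_n(g)v)=P(\sigma_n(g)v)$ for most $v$. Thus $\sigma$ and $\bar\sigma$ induce the same action on the algebra \eqref{internal}. \hfill$\blacksquare$

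\subsection*{Proof of Theorem \ref{D}}
An asymptotic action of $\Gamma/K$ is also one of $\Gamma$. This gives the ``only if'' part.

Conversely, assume that $\Gamma/K$ has property \Ts. Let $\sigma$ be an asymptotic action of $\Gamma$ and $f\in A_\omega(\sigma)$. Write the generators of $K$ as words in $S$. Property (T) then gives a constant $C_1$, independent of $\sigma$, $\omega$ and $f$, such that
$$\|f-E_K(f)\|_2^2\leq C_1\cE(f).$$
Since $K$ is normal, $E_K$ commutes with $\Gamma$, and so $\cE(E_K(f))\leq\cE(f)$. By Proposition \ref{quotient} and property \Ts\ of $\Gamma/K$, there is another such constant $C_2$ with
$$\|E_K(f)-E_\Gamma(f)\|_2^2\leq C_2\,\cE(E_K(f))\leq C_2\,\cE(f).$$
Adding the two inequalities gives $\|f-E_\Gamma(f)\|_2^2\leq(C_1+C_2)\cE(f)$. \hfill$\blacksquare$

\section{A residually finite Rips construction with Kazhdan kernel}

We first run the construction of \cite{Ri82} with two additional relators, which make the kernel perfect.

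\begin{lemma}\label{Rips}
For every finitely presented group $Q$, there are a finitely generated residually finite group $H$ and a finitely generated perfect normal subgroup $L<H$ such that $H/L\cong Q$.
\end{lemma}

{\it Proof.} Write $Q=\langle x_1,\dots,x_m\mid r_1,\dots,r_p\rangle$, where the words $r_k$ are non-empty and cyclically reduced. Introduce two new letters $a_1,a_2$, and let $y_1,\dots,y_\ell$ be a list of the words
$$r_k,\qquad x_ia_jx_i^{-1},\qquad x_i^{-1}a_jx_i,\qquad a_1,\qquad a_2^{-1}.$$
For an integer $N\geq1$, put
$$z_\nu=\prod_{t=\nu N+1}^{\nu N+N}a_1^ta_2^ta_1^{-t}a_2^{-t},\qquad
H=\langle x_1,\dots,x_m,a_1,a_2\mid y_1z_1,\dots,y_\ell z_\ell\rangle.$$
The relators are cyclically reduced and have length at least $4N^2$.

Call a maximal power of a letter a {\it syllable}. Consider two consecutive syllables of one of the words $z_\nu^{\pm1}$. Their letters and exponents determine $\nu$, the sign, and the position at which they occur. Each cyclic relator consists of $z_\nu$ and a word of bounded length. It follows that the relators are not proper powers for large $N$, and that the number of syllables in a piece is bounded independently of $N$. Since every syllable has length $O(N)$, so does every piece. Hence the presentation satisfies $C'(1/6)$ for large $N$, and $H$ is residually finite by Theorem \ref{special}.

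Let $L=\langle a_1,a_2\rangle$. The relators involving $x_i^{\pm1}a_jx_i^{\mp1}$ show that $L$ is normal, and killing $L$ gives the presentation of $Q$. Each $z_\nu$ lies in $[L,L]$, so the last two relators give $a_1,a_2\in[L,L]$. \hfill$\blacksquare$

\subsection*{Proof of Theorem \ref{E}}
Let $L<H$ be as in Lemma \ref{Rips}. The group ring $\F_2[L]$ is finitely generated. By Theorem \ref{EJ},
$$K=\EL_3(\F_2[L])<\GL_3(\F_2[H])$$
has property (T).

Define an injective homomorphism $\iota:H\to\GL_3(\F_2[H])$ by $\iota(h)=\diag(h,h,h)$. We have $\iota(h)e_{ij}(r)\iota(h)^{-1}=e_{ij}(hrh^{-1})$. As $L$ is normal in $H$, the group $\iota(H)$ normalizes $K$. Thus
$$\Gamma=K\,\iota(H)$$
is a finitely generated group which contains $K$ as a normal subgroup.

\medskip
{\bf Claim.} $K\cap\iota(H)=\iota(L)$.

{\it Proof of the claim.} The entries of a matrix in $K$ belong to $\F_2[L]$, which gives the inclusion $\subset$. For the other inclusion, let $u,v\in L$. In characteristic $2$ we have
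$$\diag(u,u^{-1},1)=e_{12}(u)e_{21}(u^{-1})e_{12}(u)\,e_{12}(1)e_{21}(1)e_{12}(1)\in K,$$
and similarly $\diag(v,1,v^{-1})\in K$. The commutator of these two matrices is $\diag([u,v],1,1)$. Since $L$ is perfect, $\diag(u,1,1)\in K$ for every $u\in L$. The same argument applies to the other two diagonal positions, and so $\iota(L)\subset K$. \hfill$\square$

\medskip
By the claim, $\Gamma/K\cong H/L\cong Q$.

Finally, let $g\in\Gamma\setminus\{e\}$. Only finitely many elements of $H$ occur in the entries of the non-zero matrix $g-1$. Choose a finite quotient $\bar H$ of $H$ in which these elements remain distinct. Then $g$ has non-trivial image in the finite group $\GL_3(\F_2[\bar H])$. Hence $\Gamma$ is residually finite. \hfill$\blacksquare$

\section{Proofs of Theorem \ref{A} and Corollary \ref{C}}

\begin{lemma}\label{nosofic}
There is an infinite finitely presented group with no non-trivial sofic quotient.
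\end{lemma}

{\it Proof.} By \cite{OA26}, there is a finitely presented group $\Lambda$ such that $\F_2[\Lambda]$ is not directly finite. The group algebra of a sofic group over any field is directly finite \cite{ES04}, so $\Lambda$ is not sofic. Then $\Lambda$ is not residually sofic. Hence some $w\in\Lambda\setminus\{e\}$ is killed by every homomorphism from $\Lambda$ to a sofic group.

By Lemma \ref{Miller}, $\Lambda$ embeds into a finitely presented group $Q_0$ which is normally generated by $w$. Every homomorphism from $Q_0$ to a sofic group kills $w$, and is therefore trivial. Since $\Lambda$ is infinite, so is $Q_0$. \hfill$\blacksquare$

\subsection*{Proof of Theorem \ref{A}}
Let $Q_0$ be as in Lemma \ref{nosofic} and put $Q=Q_0*Q_0$. Then $Q$ is finitely presented and has no non-trivial sofic quotient.

Let $\sigma$ be an asymptotic action of $Q$. For every $\omega$, it defines a homomorphism from $Q$ to the metric ultraproduct $\prod_\omega\Sym(V_n)$. The image of this homomorphism is sofic, hence trivial. So $Q$ acts trivially on $A_\omega(\sigma)$. In particular, $Q$ has property \Ts.

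Let $1\to K\to\Gamma\to Q\to1$ be the sequence given by Theorem \ref{E}. Then $\Gamma$ is finitely generated and residually finite, and thus sofic. By Theorem \ref{D} it has property \Ts, so assertion (2) follows from Theorem \ref{B}.

Through its quotient $Q$, the group $\Gamma$ acts without a fixed point on the Bass--Serre tree of $Q_0*Q_0$. Therefore it does not have property (T) \cite{BHV08}. This proves assertion (1). \hfill$\blacksquare$

\subsection*{Proof of Corollary \ref{C}}
By Theorem \ref{B}, $\Gamma$ has property \Ts. If $\Gamma\curvearrowright X$ is ergodic and sofic, then $L^2(X)$ is a subrepresentation of some $L^2(A_\omega(\sigma))$, and $E_\Gamma$ vanishes on $L^2(X)\ominus\mathbb C1$. Hence the action has spectral gap.

Since $\Gamma$ does not have property (T), it has an ergodic p.m.p. action which is not strongly ergodic \cite{CW80}. The product of this action with a Bernoulli action is free and ergodic, and is still not strongly ergodic. By Theorem \ref{B}, no ergodic action of $\Gamma$ which fails to be strongly ergodic is sofic. \hfill$\blacksquare$

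\end{document}
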